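\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\LO}{L^1(G)}
\newcommand{\LT}{L^2(G)}
\newcommand{\Mcb}{M_{cb}A(G)}
\newcommand{\Qcb}{Q_{cb}(G)}
\newcommand{\vphi}{\varphi}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ten}{\otimes}
\newcommand{\oten}{\overline{\otimes}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[]{A short proof of the non-commutative Fej\'er theorem for crossed products}
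\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Crossed products; locally compact groups; the approximation property; Fourier inversion}
\subjclass[2020]{47L65, 46L55, 43A30}

\begin{abstract}
Crann--Neufang \cite{CN} characterized the approximation property of a locally compact group by a Fej\'er theorem for its $C^*$- and von Neumann crossed products. We give a short, self-contained proof which treats the two settings together. Each Fej\'er mean of an operator is shown to be the image of a mollification of that operator under a Fourier multiplier; after slicing, this is scalar Fourier inversion. What remains is Banach space duality, and it produces a single net of summation kernels for all dynamical systems of either kind.
\end{abstract}

\maketitle

\section{Introduction}

Fej\'er's theorem \cite{F} recovers a continuous function on the circle from its Fourier coefficients, once these have been damped by the weights $(1-|n|/N)_+$. The weights are finitely supported elements of the Fourier algebra $A(\mathbb Z)$, and the same recipe makes sense in a crossed product by any discrete group $G$. There one tries to recover an operator $T$ from the sums
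$$\sum_{x\in G}h(x)E(Tu(x^{-1}))u(x),$$
where $E$ is the conditional expectation onto the coefficient algebra. For amenable and weakly amenable groups this can be done; see, for instance, \cite{BC,ZM}.

When $G$ is not discrete, $E$ is only an operator-valued weight, and $T$ must be mollified before its Fourier coefficients can be taken. The sums then become the \emph{Fej\'er means}
\begin{equation}\label{e:mean}
\sigma_h^{f,g}(T)=\int_G\frac{h(x)}{\Delta(x)}E(u(f)Tu(g)u(x^{-1}))u(x)\,dx,
\end{equation}
where $f,g\in C_c(G)$ and $h\in A(G)\cap C_c(G)$. Crann--Neufang \cite[Theorems 4.1 and 4.10]{CN} proved that these means recover every element of every crossed product exactly when $G$ has the approximation property (AP) of Haagerup--Kraus \cite{HK}. Their proof expresses \eqref{e:mean} through the fundamental unitaries of $G$. It removes the mollifiers by a chain of estimates in weak* Haagerup and operator space projective tensor products \cite[Lemmas 4.4--4.6, Corollary 4.7]{CN}, and then appeals to the description of the AP by stable topologies \cite[Theorem 1.9]{HK}.

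We give a proof which uses none of these results. It rests on the exact formula
\begin{equation}\label{e:key}
\sigma_h^{f,g}(T)=\Theta_h(u(f)Tu(g)),
\end{equation}
where $\Theta_h$ is the normal map which multiplies $u(s)$ by $h(s)$ and is linear over the coefficient algebra. Specifically, we
\begin{enumerate}
\item deduce \eqref{e:key} from Fourier inversion in $VN(G)$, after which the mollifiers are removed by continuity of $\Theta_h$;
\item obtain from the AP and the Mackey--Arens theorem one net $(h_j)$ with $\Theta_{h_j}\to\id$ on all crossed products;
\item prove the converse by writing each functional in the predual of $\Mcb$ as a single matrix coefficient.
\end{enumerate}

The closest earlier work is that of Suzuki \cite{Suz}. He used the maps $T\mapsto\Theta_h(u(f)^*Tu(f))$ to show that groups with the AP are exact, and proved that they send a reduced crossed product into $C_c(G,A)$. He also obtained, for each fixed system, a net with $\Theta_{h_j}\to\id$, relying on \cite[Proposition 1.3(a)]{HK} in the von Neumann case. The weight $E$ and the Fej\'er theorem do not appear in his argument. The reduction of operator-valued Fourier inversion to the scalar case by slicing is found in Buss \cite{Buss}, and formulas of this kind in crossed products go back to Landstad \cite{L}. The two lemmas of section 4 are known in substance from \cite{HK,Suz}, and we prove them directly. Our contribution is to identify the means \eqref{e:mean} by \eqref{e:key}, and to assemble these ideas into a short proof. For other approaches to the slice map property, which is a consequence of the Fej\'er theorem, see \cite{And,CDK}; for discrete quantum groups, see \cite{CKN}.

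Section 2 fixes notation and lists the standard facts we use. Section 3 proves \eqref{e:key}, and section 4 proves the Fej\'er theorem. Section 5 records how the slice map property follows. Results of \cite{Buss,CN,Suz} are numbered as in the arXiv versions.

\section{Preliminaries}

Throughout, $G$ is a locally compact group with a left Haar measure, modular function $\Delta$ and left regular representation $\lm$. Inner products are linear in the first variable. We write $\check f(s)=f(s^{-1})$, $R_xf(s)=f(sx)$ and $f^o=\Delta^{-1}\overline{\check f}$.

\subsection{Multipliers and the approximation property}

The Fourier algebra $A(G)$ consists of the functions $h=\la\lm(\cdot)\xi,\eta\ra$ with $\xi,\eta\in\LT$. It is the predual of $VN(G)$ under $\la y,h\ra=\la y\xi,\eta\ra$, and $A_c(G)=A(G)\cap C_c(G)$ is dense in it \cite{E}. If $k\in C_c(G)$ and $w$ is bounded, measurable and compactly supported, then
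\begin{equation}\label{e:conv}
k\ast w=\la\lm(\cdot)\check w,\bar k\ra\in A_c(G).
\end{equation}

A bounded continuous function $v$ belongs to $\Mcb$ if $\lm(s)\mapsto v(s)\lm(s)$ extends to a normal completely bounded map $m_v$ on $VN(G)$. We put $\norm{v}_{cb}=\norm{m_v}_{cb}$. The space $\Mcb$ contains $1$, and contains $A(G)$ contractively. For any von Neumann algebra $N$, the map $m_v\ten\id$ is normal on $VN(G)\oten N$, with norm at most $\norm{v}_{cb}$. If $\Qcb$ denotes the norm closure of $\LO$ in $\Mcb^*$, then $\Mcb=\Qcb^*$ isometrically. For these facts see \cite[\S1]{deCH}. The group $G$ has the \emph{AP} if $1$ lies in the weak* closure of $A(G)$, or equivalently of $A_c(G)$.

Left translations are isometries of $\Mcb$. Hence, for $k\in C_c(G)$, the map $w\mapsto\int k(s)w(s\,\cdot)\,ds$ on $\LO$ extends to an operator on $\Qcb$ of norm at most $\norm{k}_1$. Its adjoint is $v\mapsto k\ast v$, which is therefore a weak* continuous operator on $\Mcb$.

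We need two facts about Banach spaces.
\begin{itemize}
\item[(B1)] (Mackey--Arens \cite[\S IV.3]{Sch}.) Let $Q$ be a Banach space and $C\subseteq Q^*$ a convex set. Each point in the weak* closure of $C$ is the limit of a net in $C$ which converges uniformly on every absolutely convex weakly compact subset of $Q$.
\item[(B2)] (\cite[Theorem 4.13]{Rud}.) A bounded operator between Banach spaces is surjective if its adjoint is isometric.
\end{itemize}

\subsection{The Plancherel weight}

A vector $\eta\in\LT$ is \emph{left bounded} if $p\mapsto\eta\ast p$, $p\in C_c(G)$, extends to a bounded operator $\lm(\eta)$. In that case a change of variables gives
\begin{equation}\label{e:shift}
\lm(\eta)\lm(x^{-1})=\Delta(x)\lm(R_x\eta),\qquad x\in G.
\end{equation}
The domain $\mc M_\vphi$ of the Plancherel weight $\vphi$ on $VN(G)$ is spanned by the products $\lm(\xi)^*\lm(\eta)$ with $\xi,\eta$ left bounded, and
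$$\vphi(\lm(\xi)^*\lm(\eta))=\la\eta,\xi\ra.$$
Moreover, $\vphi(\lm(w))=w(e)$ whenever $w\in C_c(G)$ and $\lm(w)\geq0$. See \cite[\S7.2]{Ped} or \cite[\S\S2.2 and 4]{Buss}.

\subsection{Dynamical systems}

Let $(A,G,\alpha)$ be either a $W^*$-dynamical system, with $A\subseteq\mc B(H)$ a von Neumann algebra, or a $C^*$-dynamical system, with $A\subseteq\mc B(H)$ any faithful non-degenerate representation. On $L^2(G,H)$ define
$$\alpha(a)\xi(t)=\alpha_{t^{-1}}(a)\xi(t),\qquad u(s)\xi(t)=\xi(s^{-1}t),\qquad u(g)=\int_G g(s)u(s)\,ds.$$
The operators $\alpha(a)u(s)$ span a non-degenerate $*$-algebra, whose weak* closure we call $N$. In the $W^*$-setting, $N$ is the crossed product $G\bar\rtimes A$. In the $C^*$-setting, the reduced crossed product $G\rtimes A\subseteq N$ is the norm closed span of the operators $\alpha(a)u(g)$ with $a\in A$ and $g\in C_c(G)$.

The dual co-action is the injective normal $*$-homomorphism $\h\alpha:N\to VN(G)\oten N$ with
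$$\h\alpha(\alpha(a))=1\ten\alpha(a),\qquad\h\alpha(u(s))=\lm(s)\ten u(s).$$
We abbreviate its slices by
$$T_\rho=(\id\ten\rho)\h\alpha(T)\in VN(G),\qquad T\in N,\ \rho\in N_*.$$

For $v\in\Mcb$, the map $m_v\ten\id$ multiplies $\h\alpha(\alpha(a)u(s))$ by $v(s)$, so it preserves $\h\alpha(N)$. As in \cite[Lemma 3.1]{Suz}, we obtain a normal map $\Theta_v=\h\alpha^{-1}\circ(m_v\ten\id)\circ\h\alpha$ on $N$ with
$$\Theta_v(\alpha(a)u(s))=v(s)\alpha(a)u(s),\qquad\norm{\Theta_v}\leq\norm{v}_{cb}.$$
Then $\Theta_v(\alpha(a)u(g))=\alpha(a)u(vg)$, so in the $C^*$-setting $\Theta_v$ preserves $G\rtimes A$. For a trivial action, $\Theta_v=m_v\ten\id$. Furthermore,
\begin{equation}\label{e:Theta}
\rho(\Theta_h(T))=\la T_\rho,h\ra,\qquad h\in A(G),\ T\in N,\ \rho\in N_*,
\end{equation}
because both sides are normal in $T$ and agree on the operators $\alpha(a)u(s)$.

Finally, let $E=(\vphi\ten\id)\circ\h\alpha$ be the canonical operator-valued weight \cite{Haa,L}, and let $N_1$ be the span of the positive elements of $N$ at which $E$ is bounded. By definition and linearity,
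\begin{equation}\label{e:E}
S_\rho\in\mc M_\vphi\quad\text{and}\quad\rho(E(S))=\vphi(S_\rho),\qquad S\in N_1,\ \rho\in N_*.
\end{equation}
Let $g\in C_c(G)$ and $S=u(g)^*u(g)$. For positive $\rho$ we have $0\leq S_\rho=\lm(w)$ with $w(s)=(g^o\ast g)(s)\rho(u(s))$, and therefore $E(S)=\norm{g}_2^2\,1$. By positivity and polarization, $u(f)Tu(g)\in N_1$ for all $T\in N$ and $f,g\in C_c(G)$. By \eqref{e:shift},
\begin{equation}\label{e:dom}
u(f)Tu(g)u(x^{-1})=\Delta(x)\,u(f)Tu(R_xg)\in N_1.
\end{equation}
Thus the integrand in \eqref{e:mean} is defined. The integral is taken in the weak* sense.

\section{Fourier inversion in crossed products}

We start with the scalar case, a variant of \cite[Proposition 2.5]{Buss}.

\begin{lem}\label{l:scalar}
For $y\in\mc M_\vphi$, the function $\h y(x)=\Delta(x)^{-1}\vphi(y\lm(x^{-1}))$ is continuous, and
$$\la y,h\ra=\int_G h(x)\h y(x)\,dx,\qquad h\in A_c(G).$$
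\end{lem}

\begin{proof}
We may assume that $y=\lm(\xi)^*\lm(\eta)$ with $\xi,\eta$ left bounded. By \eqref{e:shift}, $\h y(x)=\la R_x\eta,\xi\ra$, which is continuous in $x$. If $h=\la\lm(\cdot)p,q\ra$ with $p,q\in C_c(G)$, then
\begin{align*}
\la y,h\ra=\la\eta\ast p,\xi\ast q\ra&=\iint\eta(r)\overline{\xi(t)}\,h(t^{-1}r)\,dr\,dt\\
&=\iint\eta(tx)\overline{\xi(t)}\,h(x)\,dx\,dt=\int_G h(x)\h y(x)\,dx.
\end{align*}
Fubini's theorem applies since $|\eta|\ast|p|$ and $|\xi|\ast|q|$ lie in $\LT$.

For general $h\in A_c(G)$, apply this to $\la\lm(\cdot)p,\bar h\ra=\int p(t)R_th\,dt$, where $p\in C_c(G)$ is a probability density. As $\supp p$ shrinks to $e$, these functions converge to $h$ in $A(G)$, hence uniformly, and their supports remain in a fixed compact set. So both sides of the identity pass to the limit.
\end{proof}

\begin{prop}\label{p:key}
For $T\in N$, $f,g\in C_c(G)$ and $h\in A_c(G)$, we have $\sigma_h^{f,g}(T)=\Theta_h(u(f)Tu(g))$.
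\end{prop}

\begin{proof}
Put $S=u(f)Tu(g)$ and fix $\rho\in N_*$. Since $\h\alpha(u(x^{-1}))=\lm(x^{-1})\ten u(x^{-1})$,
$$\h\alpha(Su(x^{-1}))(1\ten u(x))=\h\alpha(S)(\lm(x^{-1})\ten1).$$
Applying \eqref{e:E} to $Su(x^{-1})$ and the functional $\rho(\,\cdot\,u(x))$, we get
$$\rho\big(E(Su(x^{-1}))u(x)\big)=\vphi(S_\rho\lm(x^{-1}))=\Delta(x)\h{S_\rho}(x).$$
Lemma \ref{l:scalar} and \eqref{e:Theta} now give
$$\rho(\sigma_h^{f,g}(T))=\int_G h(x)\h{S_\rho}(x)\,dx=\la S_\rho,h\ra=\rho(\Theta_h(S)).\qedhere$$
\end{proof}

\begin{cor}\label{c:inner}
Let $(f_i)\subseteq C_c(G)$ be a bounded approximate identity for $\LO$, and let $h\in A_c(G)$. Then $\sigma_h^{f_i,f_i}(T)\to\Theta_h(T)$ weak* for every $T\in N$. In the $C^*$-setting, the convergence is in norm for every $T\in G\rtimes A$.
\end{cor}

\begin{proof}
The bounded net $(u(f_i))$ tends strongly to $1$, so $u(f_i)Tu(f_i)\to T$ weak*. The algebra $G\rtimes A$ is the closed span of the operators $\alpha(a)u(g)$, and also of their adjoints. So $u(f_i)Tu(f_i)\to T$ in norm when $T\in G\rtimes A$. Now apply the bounded normal map $\Theta_h$.
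\end{proof}

\section{Fej\'er representations in crossed products}

The following statement combines \cite[Theorems 4.1 and 4.10]{CN}. We do not need $(f_i)$ to be positive or symmetric.

\begin{thm}\label{t:main}
Let $G$ be a locally compact group and $(f_i)\subseteq C_c(G)$ a bounded approximate identity for $\LO$. The following conditions are equivalent.
\begin{enumerate}
\item $G$ has the AP.
\item For some net $(h_j)$ in $A(G)\cap C_c(G)$, the formula
\begin{equation}\label{e:Fejer}
T=\lim_j\lim_i\int_G\frac{h_j(x)}{\Delta(x)}E(u(f_i)Tu(f_i)u(x^{-1}))u(x)\,dx
\end{equation}
holds, with weak* limits, for all $W^*$-dynamical systems $(M,G,\alpha)$ and all $T\in G\bar\rtimes M$.
\item For some net $(h_j)$ in $A(G)\cap C_c(G)$, formula \eqref{e:Fejer} holds, with norm limits, for all $C^*$-dynamical systems $(A,G,\alpha)$ and all $T\in G\rtimes A$.
\end{enumerate}
When they hold, one net $(h_j)$, independent of $(f_i)$, serves in both (2) and (3).
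\end{thm}

Corollary \ref{c:inner} evaluates the inner limit, so it remains to compare the weak* topology of $\Mcb$ with pointwise convergence of the maps $\Theta_v$. One lemma is needed for each direction. The first is \cite[Lemma 3.2]{Suz}, and its part (a) is also \cite[Lemma 4.9]{CN}. The smoothing and truncation in part (b) go back to \cite[Proposition 1.3]{HK}.

\begin{lem}\label{l:Q}
The following functionals on $\Mcb$ belong to $\Qcb$:
\begin{itemize}
\item[(a)] $v\mapsto\phi(\Theta_v(T))$, for $T\in G\rtimes A$ and $\phi\in(G\rtimes A)^*$;
\item[(b)] $v\mapsto\rho(\Theta_{k\ast v}(T))$, for $T\in N$, $\rho\in N_*$ and $k\in C_c(G)$.
\end{itemize}
\end{lem}

\begin{proof}
The norms of these functionals are at most $\norm{\phi}\norm{T}$ and $\norm{k}_1\norm{\rho}\norm{T}$, and $\Qcb$ is norm closed. It is therefore enough to show that they are given by $L^1$-functions when $T$ in (a), and $\rho$ in (b), range over a set with dense span.

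(a) Let $T=\alpha(a)u(g)$ with $g\in C_c(G)$. The bounded functional $w\mapsto\phi(\alpha(a)u(w))$ on $\LO$ is integration against a bounded function $b$. So $\phi(\Theta_v(T))=\int vgb$, and $gb\in\LO$.

(b) Let $\rho=\la\,\cdot\,\xi,\eta\ra$, where $\xi,\eta\in L^2(G,H)$ vanish outside a compact set $K$. Then $\rho(\alpha(a)u(s))=0$ for $s\notin KK^{-1}$. By normality, $\rho\circ\Theta_{v}$ depends only on the restriction of $v$ to $KK^{-1}$. On this set $k\ast v=k\ast w$, where $w=v1_L$ and $L=(\supp k)^{-1}KK^{-1}$. By \eqref{e:conv} and \eqref{e:Theta},
$$\rho(\Theta_{k\ast v}(T))=\la T_\rho,k\ast w\ra=\la T_\rho\check w,\bar k\ra=\int_{L^{-1}}v(s^{-1})\overline{\zeta(s)}\,ds,\qquad\zeta=(T_\rho)^*\bar k\in\LT.$$
As $L$ is compact, this is integration of $v$ against an $L^1$-function.
\end{proof}

The second lemma, and its proof by direct sums, are due to Haagerup--Kraus \cite[\S1]{HK}.

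\begin{lem}\label{l:onto}
For every $\om\in\Qcb$ there are $T\in C^*_\lm(G)\ten_{\min}\mc K(\ell^2)$ and a normal functional $\rho$ on $VN(G)\oten\mc B(\ell^2)$ such that $\om(v)=\rho((m_v\ten\id)(T))$ for all $v\in\Mcb$.
\end{lem}

\begin{proof}
Let $\mc S$ be the set of functionals $v\mapsto\rho((m_v\ten\id)(T))$, where $T\in C^*_\lm(G)\ten\mathbb M_d$ and $\rho\in(VN(G)\ten\mathbb M_d)_*$ have norm at most one, and $d\geq1$. By Lemma \ref{l:Q}(a), $\mc S$ lies in the unit ball of $\Qcb$. By Kaplansky's density theorem, $\norm{v}_{cb}=\sup_{\psi\in\mc S}|\psi(v)|$. Thus the summation map $\ell^1(\mc S)\to\Qcb$ has an isometric adjoint, and it is onto by (B2). We may therefore write
$$\om(v)=\sum_{n=1}^\infty c_n\,\rho_n((m_v\ten\id)(T_n)),\qquad\sum_n|c_n|<\infty,$$
with $T_n,\rho_n$ as above, of size $d_n$. Choose $b_n>0$ with $b_n\to0$ and $\sum_n|c_n|/b_n<\infty$. Identify $\ell^2$ with $\bigoplus_n\mathbb C^{d_n}$, and take the block diagonal sums $T=\bigoplus_nb_nT_n$ and $\rho=\bigoplus_n(c_n/b_n)\rho_n$.
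\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Corollary \ref{c:inner}, formula \eqref{e:Fejer} says precisely that $\Theta_{h_j}(T)\to T$, weak* in (2) and in norm in (3).

Suppose that $G$ has the AP. By (B1), there is a net $(v_j)$ in $A_c(G)$ which tends to $1$ uniformly on each absolutely convex weakly compact subset of $\Qcb$, and in particular weak*. Fix a probability density $k\in C_c(G)$ and put $h_j=k\ast v_j$. Then $h_j\in A_c(G)$ by \eqref{e:conv}, and $\Theta_{k\ast1}=\Theta_1=\id$.

For $T\in G\bar\rtimes M$, Lemma \ref{l:Q}(b) gives $\rho(\Theta_{h_j}(T))\to\rho(T)$ for every normal $\rho$. This is (2).

For $T\in G\rtimes A$ and $\phi\in(G\rtimes A)^*$, put $\om_\phi(v)=\phi(\Theta_{k\ast v}(T))$. Since $v\mapsto k\ast v$ is weak* continuous, $\om_\phi\in\Qcb$ by Lemma \ref{l:Q}(a). The linear map $\phi\mapsto\om_\phi$ is continuous from the weak* topology to the weak topology, because each $\Theta_{k\ast v}(T)$ lies in $G\rtimes A$. So the image of the unit ball is absolutely convex and weakly compact, and
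$$\norm{\Theta_{h_j}(T)-T}=\sup_{\norm{\phi}\leq1}|\om_\phi(v_j)-\om_\phi(1)|\to0.$$
This is (3), with the same net.

Conversely, assume (2) or (3), and apply it to the trivial action on $\mc B(\ell^2)$ or $\mc K(\ell^2)$, respectively. In either case $(m_{h_j}\ten\id)(T)\to T$ weak* for all $T\in C^*_\lm(G)\ten_{\min}\mc K(\ell^2)$. By Lemma \ref{l:onto}, $\om(h_j)\to\om(1)$ for every $\om\in\Qcb$. Hence $G$ has the AP.
\end{proof}

\begin{remark}
The bounds in \cite[Remark 4.2]{CN} come from the same proof. If $G$ is weakly amenable (respectively, amenable), apply (B1) to a ball of $A_c(G)$ in the norm of $\Mcb$ (respectively, $A(G)$) whose weak* closure contains $1$. Convolution by $k$ preserves this ball.
\end{remark}

\begin{remark}
An arbitrary net witnessing the AP need not satisfy \eqref{e:Fejer}, which is why we convolve with $k$. On $G=\mathbb R$, the functions $h_n(t)=(1-|t|/n)_+(1-e^{int})$ are bounded in $A(\mathbb R)$, and they tend weak* to $1$ by the Riemann--Lebesgue lemma. Yet $\Theta_{h_n}(1)=h_n(0)1=0$ in $VN(\mathbb R)$.
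\end{remark}

\section{Applications}

We close with the slice map property \cite[Corollaries 4.8 and 4.11]{CN}, from which exactness of groups with the AP is derived in \cite[\S5.1]{CN}.

\begin{cor}
Let $G$ have the AP, let $(A,G,\alpha)$ be a $W^*$- (respectively, $C^*$-) dynamical system, and let $X\subseteq A$ be a $G$-invariant weak* (respectively, norm) closed subspace. Suppose that an element $T$ of the crossed product satisfies $E(u(f)Tu(g))\in\alpha(X)$ for all $f,g\in C_c(G)$. Then $T$ lies in the weak* (respectively, norm) closed span of $\alpha(X)u(C_c(G))$.
\end{cor}

\begin{proof}
Since $E(u(g)^*u(g))=\norm{g}_2^2\,1$, the Cauchy--Schwarz inequality shows that $g\mapsto E(u(f)Tu(g))$ is continuous from the $L^2$-norm to the operator norm. By \eqref{e:dom}, each Fej\'er mean of $T$ therefore has the form $\int\alpha(c(x))u(x)\,dx$, with $c:G\to X$ norm continuous and compactly supported. A partition of unity places such an operator in the norm closed span of $\alpha(X)u(C_c(G))$. The claim now follows from Theorem \ref{t:main}.
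\end{proof}

\end{document}
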